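\documentclass{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\He}{\mathrm{H}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\Ant}{\mathrm{Ant}}
\DeclareMathOperator{\ad}{ad}

\title{An explicit retraction for spaces of commuting elements
in reduced unitriangular groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Antol\'in Camarena and Villarreal
that enumerates the path components of $\Hom(\Z^k,G)$, for $G$ a reduced
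unitriangular or Heisenberg group, and identifies each of them up to homotopy
with a Stiefel manifold times a torus. The proof is a matrix computation,
the same over $\R$ and $\C$, and it produces an explicit strong deformation
retraction. We also give a short proof of their criterion for the commuting
tuples of a connected nilpotent Lie group to deformation retract onto those
of its maximal compact subgroup.
\end{abstract}

\section{Introduction}

A commuting $k$-tuple in a Lie group $G$ is the holonomy of a flat $G$-bundle
over the $k$-torus. When $G$ is connected, the first obstruction to
trivializing this bundle defines a map
\[o\colon \Hom(\Z^k,G)\to H^2(\Z^k;\pi_1(G))\,,\]
which is said to forget the flat structure. For real or complex reductive
algebraic groups, A.~Pettet and J.~Souto \cite{PS} showed that replacing $G$
by a maximal compact subgroup does not change the homotopy type of
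$\Hom(\Z^k,G)$. Nilpotent groups behave differently. W.~Goldman \cite{Goldman}
found that $o$ takes infinitely many values on commuting pairs in the reduced
Heisenberg group, although the maximal compact subgroup is a circle.
O.~Antol\'in Camarena and B.~Villarreal \cite{ACV} extended this example to
a complete calculation for two families of groups, and our purpose is to
simplify the proof of their result.

Let $\F$ be $\R$ or $\C$, and let $A\subset\F$ be $\Z$ or $\Z+\sqrt{-1}\,\Z$,
respectively. Write $\U_{n+2}(\F)$ for the group of upper unitriangular
matrices of size $n+2$. The Heisenberg group $\He_{2n+1}(\F)$ consists of
those that agree with the identity outside the first row and last column.
Let $E$ be the matrix unit in the upper right corner. Then $c\mapsto I+cE$
embeds $A$ as a central subgroup of both groups, and the \emph{reduced} groups
are
\[\widetilde\U_{n+2}(\F)=\U_{n+2}(\F)/A\,,\qquad
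  \widetilde\He_{2n+1}(\F)=\He_{2n+1}(\F)/A\,.\]
Classes in $H^2(\Z^k;A)$ are antisymmetric $k\times k$ matrices with entries
in $A$, and their rank is taken over $\F$. Finally, put $D(\R)=\C$ and
$D(\C)=\mathbb{H}$, and let $V_r(D(\F)^n)$ be the Stiefel manifold of
orthonormal $r$-frames in $D(\F)^n$.

\begin{theorem}[{cf.\ \cite[Theorems 1 and 4]{ACV}}]\label{thm:main}
Let $k,n\geq1$, and let $G$ be $\widetilde\U_{n+2}(\F)$ or
$\widetilde\He_{2n+1}(\F)$. Then $o$ induces an injection
\[\pi_0(\Hom(\Z^k,G))\to H^2(\Z^k;A)\]
whose image is the set of classes of rank at most $2n$. It is surjective
exactly when $\lfloor k/2\rfloor\leq n$. The component over a class of rank
$2r\leq 2n$ strongly deformation retracts onto a subspace homeomorphic to
\[V_r(D(\F)^n)\times(S^1)^{k\dim_\R\F}\,.\]
\end{theorem}

The proof in \cite{ACV} has three stages. The first passes to the Lie algebra
by the Baker--Campbell--Hausdorff formula. The second reduces to the space of
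symplectic frames, by splitting off the center, choosing a Darboux basis and
rescaling coordinates. The third presents that space as
$\Sp(2n,\F)/\Sp(2n-2r,\F)$, invokes the homotopy equivalence between each
symplectic group and its maximal compact subgroup, and compares two fibrations
using the five lemma and Whitehead's theorem.

We keep the ideas of the second stage
\cite[Proposition 2 and Lemmas 2--5]{ACV}, proving what we need, and we
replace each of the other two stages by an identity. The Lie algebra is
unnecessary because $(I+x)(I+y)-(I+y)(I+x)=xy-yx$. For the third stage, write
a symplectic frame as $P+Q$, with $P$ its $D(\F)$-linear part. Then
\[(P+tQ)\bigl(I+(1-t^2)Q^*Q\bigr)^{-1/2}\,,\qquad 0\leq t\leq1\,,\]
is a path of symplectic frames joining it to the Stiefel manifold. Apart from
the usual commutator description of $o$, the proof uses only the normal form
of an antisymmetric matrix, the square root of a positive definite matrix,
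and the connectedness of complex and quaternionic Stiefel manifolds.

The ingredients of this formula are classical. For real square symplectic
matrices, the splitting $P+Q$ and the relations \eqref{eq:PQ} below are those
of Bogoliubov transformations (see \cite[Chapter 4]{Folland}). The
normalization by an inverse square root is an instance of the generalized
polar decomposition \cite{HMT}. The homotopy type of the space of real
symplectic frames was also obtained by D.~Ajayi and A.~Banyaga \cite{AB}.
None of these results is assumed here.

The other theorem announced in \cite{ACV} concerns an arbitrary connected
nilpotent Lie group $G$, whose fundamental group we view as the subgroup
$\ker(\exp|_{Z(\g)})$ of the center of its Lie algebra $\g$. In the last
section, which is independent of the others, we prove it too without the
Baker--Campbell--Hausdorff formula.

\begin{theorem}[{cf.\ \cite[Theorem 2 and Corollaries 3 and 4]{ACV}}]
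\label{thm:general}
Let $k\geq2$, let $G$ be a connected nilpotent Lie group, and let $K$ be a
maximal compact subgroup. Then $\Hom(\Z^k,K)$ is a deformation retract of
$\Hom(\Z^k,G)$ if no non-zero element of $\pi_1(G)$ has the form $[x,y]$ with
$x,y\in\g$. Otherwise $\Hom(\Z^k,G)$ is disconnected, and no such deformation
retraction exists.
\end{theorem}

\section{Almost commuting unitriangular matrices}

In this section we reduce each fiber of $o$ to a space of symplectic frames.
Throughout, $\widehat G$ is $\U_{n+2}(\F)$ or $\He_{2n+1}(\F)$, so that it is
the universal cover of $G=\widehat G/A$.

\subsection{The class of a commuting tuple}

Evaluation on the coordinate $2$-tori identifies $H^2(\Z^k;A)$ with the group
$\Ant_k(A)$ of antisymmetric matrices. Let $\rho\colon\Z^k\to G$ be a
homomorphism, and let $g_i\in\widehat G$ lift $\rho(e_i)$. Then $o(\rho)$ is
the matrix $\beta$ determined by
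\begin{equation}\label{eq:class}
g_ig_j=g_jg_i(I+\beta_{ij}E)\qquad\text{for all }i,j\,.
\end{equation}
This standard description goes back to Milnor \cite{Milnor}. The lifts are
classes of paths from $1$ to the $\rho(e_i)$, so they give a section of the
flat bundle over the $1$-skeleton of the torus. The $(i,j)$-th $2$-cell is
attached along the commutator of $e_i$ and $e_j$, so the obstruction to
extending the section over it is the commutator of $g_i$ and $g_j$. The
opposite sign convention would replace $\beta$ by $-\beta$, which does not
affect Theorem \ref{thm:main}.

\subsection{Reduction to symplectic frames}

Define
\[J_m=\begin{pmatrix}0&I_m\\-I_m&0\end{pmatrix},\qquad
  S_{n,r}=\{F\in\Mat_{2n\times2r}(\F)\mid F^TJ_nF=J_r\}\,.\]
For $r=0$ this space is a point.

\begin{proposition}\label{prop:reduction}
If $\beta\in\Ant_k(A)$ has rank $2r$, then $o^{-1}(\beta)$ is open and closed
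in $\Hom(\Z^k,G)$, and it strongly deformation retracts onto a copy of
$S_{n,r}\times(\F/A)^k$.
\end{proposition}

\begin{proof}
Let $L$ be the vector space of block matrices
\[x=\begin{pmatrix}0&a^T&0\\0&N&b\\0&0&0\end{pmatrix},\]
where $a,b\in\F^n$ and $N$ is strictly upper triangular of size $n$. In the
Heisenberg case we require $N=0$. Every $g\in\widehat G$ is uniquely $I+x+zE$
with $x\in L$ and $z\in\F$, and $gE=Eg=E$. So $A$ acts by translating $z$, and
$G\cong L\times\F/A$ as a space. For $g_i=I+x_i+z_iE$ we have
$g_ig_j-g_jg_i=x_ix_j-x_jx_i$, so \eqref{eq:class} is equivalent to
\begin{equation}\label{eq:bilinear}
x_ix_j-x_jx_i=\beta_{ij}E\qquad\text{for all }i,j\,.
\end{equation}
Thus $o$ is a continuous map to a discrete set, and
$o^{-1}(\beta)\cong Y_\beta\times(\F/A)^k$, where $Y_\beta\subset L^k$ is the
solution set of \eqref{eq:bilinear}.

By bilinearity, for $C\in\GL(k,\F)$ the substitution $x_j'=\sum_iC_{ij}x_i$
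is a homeomorphism $Y_\beta\cong Y_{C^T\beta C}$. To study $Y_\beta$ we may
therefore put $\beta$ in its normal form $J_r\oplus0_{k-2r}$. Let $M$ be the
$2n\times k$ matrix with columns $\binom{a_i}{b_i}$. Block by block,
\eqref{eq:bilinear} reads
\[M^TJ_nM=\beta\,,\qquad a_i^TN_j=a_j^TN_i\,,\qquad
  N_ib_j=N_jb_i\,,\qquad N_iN_j=N_jN_i\,.\]
Multiplying all the $N_i$ by $t$ preserves these equations. Multiplying
$x_{2r+1},\dots,x_k$ by $t$ also preserves \eqref{eq:bilinear}, because
$\beta_{ij}=0$ when $i>2r$ or $j>2r$. Do both, and let $t$ go from $1$ to $0$.
This is a strong deformation retraction of $Y_\beta$ onto the subspace where
every $N_i$ vanishes and $M=(F\;\;0)$ with $F\in S_{n,r}$.
\end{proof}

\section{Symplectic frames and Stiefel manifolds}

It remains to deform $S_{n,r}$. For a $2p\times2q$ matrix $M$ over $\F$, write
$M^*=\overline M^{\,T}$ and
\[M^\sigma=J_p\overline MJ_q^{-1}\,,\]
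where the bar is trivial if $\F=\R$. Since $J_m$ is real and
$J_m^T=J_m^{-1}=-J_m$, the operation $\sigma$ is an $\R$-linear involution
that preserves products and commutes with $*$. Moreover
$(F^\sigma)^*=J_r^{-1}F^TJ_n$ for $F$ of size $2n\times2r$, so
\begin{equation}\label{eq:S}
S_{n,r}=\{F\mid(F^\sigma)^*F=I\}\,.
\end{equation}

\begin{proposition}\label{prop:retraction}
The space $S_{n,r}$ strongly deformation retracts onto its subspace of
$\sigma$-fixed matrices, which is homeomorphic to $V_r(D(\F)^n)$.
\end{proposition}

\begin{proof}
Given $F\in S_{n,r}$, put $P=(F+F^\sigma)/2$ and $Q=(F-F^\sigma)/2$. Then
\eqref{eq:S} says that $(P-Q)^*(P+Q)=I$. The Hermitian and skew-Hermitian
parts of this equation are
\begin{equation}\label{eq:PQ}
P^*P-Q^*Q=I\,,\qquad P^*Q-Q^*P=0\,.
\end{equation}
Hence, for $0\leq t\leq1$,
\[H_t:=(P-tQ)^*(P+tQ)=I+(1-t^2)Q^*Q\]
is positive definite, and
\[F_t:=(P+tQ)H_t^{-1/2}\]
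is continuous in $(F,t)$. As $Q^\sigma=-Q$, the matrix $H_t$ is fixed by
$\sigma$. So is $H_t^{-1/2}$, which by the spectral theorem is a real
polynomial in $H_t$. Therefore $F_t^\sigma=(P-tQ)H_t^{-1/2}$, and
\[(F_t^\sigma)^*F_t=H_t^{-1/2}H_tH_t^{-1/2}=I\,,\]
that is, $F_t\in S_{n,r}$. We have $F_1=F$ and $F_0^\sigma=F_0$. If
$F^\sigma=F$, then $Q=0$ and $F_t=F$ for all $t$. This is the required
retraction.

The $\sigma$-fixed $2n\times2r$ matrices are those of the form
\[P=\begin{pmatrix}u&-\overline v\\v&\overline u\end{pmatrix},\qquad
  u,v\in\Mat_{n\times r}(\F)\,.\]
By \eqref{eq:S}, such a matrix lies in $S_{n,r}$ exactly when $P^*P=I$, which
means $u^*u+v^*v=I$ and $u^Tv-v^Tu=0$. Write $D(\F)=\F\oplus\jj\F$, where
$\jj^2=-1$ and $\lambda\jj=\jj\overline\lambda$ for $\lambda\in\F$. Since
\[(u+\jj v)^*(u+\jj v)=(u^*u+v^*v)+\jj(u^Tv-v^Tu)\,,\]
these two conditions say precisely that the columns of $u+\jj v$ are an
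orthonormal $r$-frame in $D(\F)^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\beta\in\Ant_k(A)$ have rank $2r$. By Propositions \ref{prop:reduction}
and \ref{prop:retraction}, the open and closed set $o^{-1}(\beta)$ strongly
deformation retracts onto a copy of $V_r(D(\F)^n)\times(\F/A)^k$, and
$(\F/A)^k\cong(S^1)^{k\dim_\R\F}$. The Stiefel manifold is empty for $r>n$.
For $r\leq n$ it is non-empty and path-connected, being an orbit of the
connected group of complex or quaternionic unitary matrices. So
$o^{-1}(\beta)$ is empty in the first case and is a single path component in
the second. Finally, the largest rank in $\Ant_k(A)$ is $2\lfloor k/2\rfloor$,
attained by $J_{\lfloor k/2\rfloor}\oplus0$. Thus every class occurs if and
only if $\lfloor k/2\rfloor\leq n$.
\end{proof}

\section{Retraction for connected nilpotent Lie groups}

Now let $G$ be any connected nilpotent Lie group, with universal cover
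$\widehat G$. We use the standard theorem that the exponential map
$\exp\colon\g\to\widehat G$ of a simply-connected nilpotent Lie group is a
diffeomorphism \cite[Theorem 1.127]{Knapp}. The next lemma takes the place of
\cite[Lemma 1 and Proposition 1]{ACV}. After it, the argument is again a
rescaling, as in that paper.

\begin{lemma}\label{lem:bracket}
Let $x,y\in\g$ and $c\in Z(\g)$. Then
$\exp(x)\exp(y)\exp(-x)=\exp(y)\exp(c)$ if and only if $[x,y]=c$.
\end{lemma}

\begin{proof}
The two sides are $\exp(e^{\ad x}y)$ and $\exp(y+c)$. They agree exactly when
$T([x,y])=c$, where $T=\sum_{m\geq0}(\ad x)^m/(m+1)!$. The operator $T$ is
unipotent, hence invertible, and $T(c)=c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Lemma \ref{lem:bracket} with $c=0$ gives $Z(\widehat G)=\exp(Z(\g))$. The
kernel of $\widehat G\to G$ is discrete and central, so it is $\exp(\Lambda)$
for a discrete subgroup $\Lambda\subset Z(\g)$. This is the copy of $\pi_1(G)$
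in the statement. Let $\mathfrak t$ be the real span of $\Lambda$, and let $W$
be a real linear complement of $\mathfrak t$ in $\g$. The exponential map
identifies the space $G$ with $\g/\Lambda=W\times\mathfrak t/\Lambda$. Taking
$m$-th powers multiplies the $W$-coordinate by $m$, so every compact subgroup
lies in the torus $\{0\}\times\mathfrak t/\Lambda$, which is therefore $K$.
By Lemma \ref{lem:bracket},
\[\Hom(\Z^k,G)\cong Y\times K^k\,,\qquad
  Y=\{(x_1,\dots,x_k)\in W^k\mid[x_i,x_j]\in\Lambda\text{ for all }i,j\}\,,\]
and $\Hom(\Z^k,K)$ corresponds to $\{0\}\times K^k$.

If no non-zero element of $\Lambda$ is a bracket, then $Y$ is defined by the
equations $[x_i,x_j]=0$, and scalar multiplication contracts it to $0$.
Otherwise choose $x,y$ with $0\neq[x,y]\in\Lambda$. Since $\mathfrak t$ is
central, we may take $x,y\in W$. The continuous map $Y\to\Lambda$ given by
$[x_1,x_2]$ then takes different values at $0$ and at $(x,y,0,\dots,0)$. So
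$\Hom(\Z^k,G)$ is disconnected and cannot deformation retract onto the
connected space $K^k$.
\end{proof}

\end{document}
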